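\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Cremona transformations, definite lattices, and Zariski tuples]
{Monomial Cremona transformations, definite lattices, and Zariski tuples in weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artal, Cogolludo, and Mart\'in-Morales carried a smooth cubic with three inflectional tangents into weighted projective planes by Cremona transformations. They showed that aligned and non-aligned flexes give a Zariski pair when the five parameters of the transformation are odd. We prove that this parity condition is unnecessary. More generally, for a monomial birational map from any complete toric surface, the two transforms form a Zariski pair if and only if the three tangents are contracted. In the cases left open the complements are homotopy equivalent, and we distinguish them by counting roots in a definite lattice. We also show that every weighted projective plane contains arbitrarily large Zariski tuples of irreducible curves of two kinds: rational curves with homotopy equivalent complements, and curves with pairwise different Alexander polynomials.
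\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the topological information about a curve which survives a Cremona transformation.

Curves in a surface form a Zariski tuple if they have the same combinatorics and pairwise non-homeomorphic embeddings. The first pair is due to Zariski~\cite{Zar}. Another one, found by Artal~\cite{Art}, consists of smooth cubics with three inflectional tangents, the flexes being aligned in one member and not in the other. In~\cite{ACM}, Artal, Cogolludo, and Mart\'in-Morales pull these cubics back by the birational maps
\begin{equation*}
\Phi_{\omega,\beta_1,\beta_2}:\PP^2_\omega\dashrightarrow\PP^2,\qquad
[x:y:z]_\omega\mapsto[y^{\alpha_1}z:x^{\alpha_2}z:x^{\beta_1}y^{\beta_2}].
\end{equation*}
Here the weights $\omega=(\alpha_1,\alpha_2,\alpha_3)$ are pairwise coprime, and $\beta_1,\beta_2$ are positive integers with $\alpha_1\beta_1+\alpha_2\beta_2=\alpha_1\alpha_2+\alpha_3$. According to \cite[Theorem~2.9]{ACM}, the two resulting irreducible curves form a Zariski pair if $\alpha_1\alpha_2\alpha_3\beta_1\beta_2$ is odd. If this product is even, the two complements have the same cyclic fundamental group, so neither the group nor the Alexander polynomial can decide the question. Other pairs in weighted projective planes appear in~\cite{ACM19} and, with a slightly different definition, in the work of Eyral, Ishikawa, and Oka~\cite{EIO} on the planes $\PP^2_{(p,1,1)}$. They too are detected by fundamental groups or by the irregularity of cyclic covers.

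Our main result, Theorem~\ref{thm:main}, settles the question for every monomial birational map $\Phi:X\dashrightarrow\PP^2$ from a complete toric surface. \emph{The transforms of the two cubics form a Zariski pair if and only if $\Phi^{-1}$ contracts the three tangents, and in that case even their complements are not homeomorphic.} In particular, the theorem of~\cite{ACM} holds with no parity condition. When the product is even, the complements are nevertheless homotopy equivalent (Corollary~\ref{cor:main}).

The invariant, described in \S\ref{sec:lattice}, is the intersection lattice of a cyclic cover of the complement. It was introduced by Shimada~\cite{Shi}, who used it to distinguish conjugate sextics through transcendental lattices of $K3$ surfaces. Our covers are rational surfaces. The lattice is then negative definite, and we show that its short vectors can be followed through a monomial transformation. For a cubic the cover is a cubic surface, and we are reduced to deciding whether a root of $E_6$ is orthogonal to nine given lines (\S\ref{sec:roots}).

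The second part of the paper passes from pairs to arbitrarily large tuples, in every weighted projective plane. In section~\ref{sec:rational} the same invariant gives tuples of irreducible rational curves whose complements have cyclic fundamental group and are homotopy equivalent, but are pairwise non-homeomorphic (Theorem~\ref{thm:rational}). The construction uses curves which split in a double cover, an idea applied to reducible plane curves by Artal--Tokunaga~\cite{AT} and Bannai~\cite{Ban}. It may be compared with Degtyarev's large collections of irreducible plane curves~\cite{Deg}, which are distinguished up to equisingular deformation.

Section~\ref{sec:alexander} gives tuples of irreducible curves with pairwise different Alexander polynomials (Theorem~\ref{thm:alexander}). We start from plane curves of different torus types, which are separated by the order of a torsion divisor class, in the spirit of~\cite{Shi03}. Plane Zariski tuples of torus curves have been studied by Kawashima~\cite{Kaw10,Kaw18}, and we make no claim of priority for the plane case. The passage to arbitrary weights uses central extensions, as in Uluda\u{g}'s work on plane Cremona transformations~\cite{Ulu}.

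\section{Monomial transformations and lattices of cyclic covers}\label{sec:prelim}

In this section we fix the toric notation (see~\cite{Ful}) and describe the invariant.

\subsection{Monomial transformations}\label{sec:monomial}
Let $\TT=(\CC^*)^2$ and let $N\cong\ZZ^2$ be its lattice of one-parameter subgroups. A complete toric surface $X\supset\TT$ is determined by the set $R(X)\subset N$ of primitive generators of the rays of its fan. We write $D_u$ for the boundary curve given by $u\in R(X)$. The weighted projective planes are the surfaces for which $R(X)$ consists of three vectors $u_1,u_2,u_3$ generating~$N$. Their pairwise coprime weights are given by the relation $\sum\alpha_ju_j=0$.

A birational map $X\dashrightarrow W$ of complete toric surfaces is \emph{monomial} if it restricts to an isomorphism of their tori. We use it to identify the tori, so that $R(X)$ and $R(W)$ lie in the same lattice. The inverse map contracts $D_v\subset W$ exactly when $v\notin R(X)$.

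Suppose that $W$ is smooth. We choose a smooth complete toric surface $Z$ with $R(Z)\supset R(X)\cup R(W)$. Then $Z\to W$ is a sequence of blow-ups of fixed points, and $Z\to X$ collapses to a point each connected component of
\[
D:=\bigcup_{u\in R(Z)\setminus R(X)}D_u.
\]

\subsection{Complements of curves}
Let $\cC=\{f=0\}\subset\TT$ be an irreducible curve. We denote its closure in $X$ by $\cC_X$, its complement by $U:=X\setminus\cC_X$, and the smooth locus of $U$ by $U^\circ$. The links of the singular points of $X$ are lens spaces with $H_1\neq0$, so these points are detected by local homology. Hence a homeomorphism between two such complements preserves their smooth loci.

The open set $Z\setminus(\cC_Z\cup D)$ is $U^\circ$ with finitely many points removed. Removing them affects neither $\pi_1$ nor the second homology and intersection form of a finite cover. The group $\pi_1(U^\circ)$ is obtained from $\pi_1(\TT\setminus\cC)$ by killing the meridians of the curves $D_u$, $u\in R(X)$.

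Two irreducible curves in $X$ have the \emph{same combinatorics} if they are linearly equivalent and have embedded resolutions with isomorphic dual graphs. The graphs are weighted by genera and self-intersections, and the strict transform is marked.

\begin{rem}\label{rem:comb}
Let $\cC,\cC'\subset\TT$ have the same Newton polygon and the same topological types of singularities. Suppose that $\cC_W$ and $\cC'_W$ miss the fixed points of $W$, are smooth along $W\setminus\TT$, and meet each boundary curve with the same list of multiplicities. Resolving $\cC_Z\cup D$ and $\cC'_Z\cup D$ shows that $\cC_X$ and $\cC'_X$ have the same combinatorics, for every $X$.
\end{rem}

The second part of the next lemma follows the approach of Libgober~\cite{Lib86}.

\begin{lem}\label{lem:homotopy}
Let $X$ be a weighted projective plane.
\begin{enumerate}
\item $H_1(U^\circ)$ is finite cyclic, generated by a meridian of $\cC$.
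\item Suppose that $\cC$ and $\cC'$ have the same Newton polygon and the same combinatorics in $X$, and that the smooth loci of their complements $U,U'$ have abelian fundamental groups. Then $U$ and $U'$ are homotopy equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
The winding numbers of the characters of $\TT$ and of $f$ identify $H_1(\TT\setminus\cC)$ with $N\oplus\ZZ$. A meridian of $\cC$ is $(0,1)$. A meridian of $D_u$ is $(u,\ord_uf)$, where $\ord_uf$ is the minimum of $u$ on the Newton polygon. Part (1) follows, since the $u_j$ generate $N$ and $\sum\alpha_j(u_j,\ord_{u_j}f)=(0,-\deg\cC_X)$.

In (2), the group $\pi_1(U)$ is a quotient of $\pi_1(U^\circ)=H_1(U^\circ)$. A vertex of $X$ lies in $U$ exactly when $u\mapsto\ord_uf$ is linear on its cone, and adding it kills the classes $(u,\ord_uf)$ with $u$ in that cone. So $\pi_1(U)$ and $\pi_1(U')$ are cyclic of the same finite order. The Euler characteristics of $U$ and $U'$ also agree.

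Since $\cC_X$ is ample, $U$ is an affine surface. It therefore has the homotopy type of a finite complex of dimension at most two, even if it is singular (Karchyauskas' theorem, see \cite[Ch.~1, \S6]{Dim}). The same holds for $U'$. Finally, finite connected $2$-complexes with the same finite cyclic fundamental group and the same Euler characteristic are homotopy equivalent~\cite{DS}.
\end{proof}

\subsection{The lattice of a cyclic cover}\label{sec:lattice}

\begin{defn}
Let $\chi:H_1(U^\circ)\to\mu_m$ be a surjective character, $V\to U^\circ$ the associated cover, and $\sigma$ a generator of its deck group. Take the quotient of $H_2(V;\ZZ)$ by the radical of its intersection form. We denote by $\Lambda(U^\circ,\chi)$ the kernel of the \emph{trace} $1+\sigma+\dots+\sigma^{m-1}$ on this quotient.
\end{defn}

This lattice depends only on $\ker\chi$. A homeomorphism matching the kernels of two characters induces an isomorphism of their lattices which preserves the form up to a global sign.

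We compute it in the following situation. Assume that $\cC_W$ misses the fixed points of $W$ and that $\cC_W^2>0$. Let $S$ be an equivariant resolution of an $m$-cyclic cover of $W$ which is totally ramified along $\cC_W$ and unramified elsewhere, and assume that $S$ is rational. The surface $Y:=S\times_WZ$ is obtained from $S$ by repeating the blow-ups of $Z\to W$ at each of the $m$ preimages of every fixed point. Thus there is a $\sigma$-invariant orthogonal decomposition
\begin{equation}\label{eq:split}
H_2(Y)=H_2(S)\oplus\mathcal E,\qquad \gamma=\gamma_S+\gamma_{\mathcal E},
\end{equation}
where $\mathcal E$ is the negative definite lattice spanned by the exceptional curves of $Y\to S$. Let $B\subset Y$ be the preimage of $\cC_Z\cup D$. The unramified cover $Y\setminus B\to Z\setminus(\cC_Z\cup D)$ defines a character $\chi_0$ of $H_1(U^\circ)$.

\begin{lem}[{cf.\ \cite[Theorem~2.1]{Shi}}]\label{lem:lattice}
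The lattice $\Lambda(U^\circ,\chi_0)$ is negative definite. It consists of the classes in $H_2(Y)$ which have trace zero and are orthogonal to every component of $B$.
\end{lem}

\begin{proof}
By the exact sequence $H_2(Y\setminus B)\to H_2(Y)\to H_2(Y,Y\setminus B)\cong H^2(B)$, the image of the first map is the orthogonal complement $B^\perp$ of the components of $B$. This map is equivariant and preserves intersection numbers. The curve $B$ supports the pull-back of $\cC_W$, which has positive square. As $Y$ is rational, $B^\perp$ is torsion free and negative definite. Hence the kernel of the map is the radical.
\end{proof}

\section{Zariski pairs from a cubic and three inflectional tangents}\label{sec:pairs}

In this section $W=\PP^2$, with coordinate lines $L_i=\{x_i=0\}$ and corresponding vectors $v_1,v_2,v_3\in N$. We consider a smooth cubic $\{H=0\}$ for which $L_1,L_2,L_3$ are inflectional tangents, and we write $\cC$ both for the cubic and for its part in $\TT$. It misses the vertices of the triangle, because it has only one tangent at each point. We call $\cC$ \emph{aligned} if its three flexes on the triangle are collinear. Both cases occur \cite[\S2.1]{ACM}.

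\subsection{Roots on the cyclic cubic surface}\label{sec:roots}
We take $m=3$ and the smooth cubic surface $S=\{w^3=H\}\subset\PP^3$. Let $\zeta=e^{2\pi\sqrt{-1}/3}$ and let $\sigma$ multiply $w$ by $\zeta$. The hyperplane class $h$ is the class of the ramification curve, and it spans the invariant part of $H_2(S;\QQ)$. Its orthogonal complement is the even negative definite lattice $E_6$, whose elements therefore have trace zero. A \emph{root} is a class of square $-2$.

On the plane $\{x_i=0\}\subset\CC^3$ we have $H=\lambda_i^3$ for a linear form $\lambda_i$. So the preimage of $L_i$ consists of three coplanar lines
\[
L_{i,k}=\{x_i=0,\ w=\zeta^k\lambda_i\},\qquad k\in\ZZ/3,
\]
whose sum has class $h$.

\begin{prop}\label{prop:nine}
There is a root in $H_2(S)$ orthogonal to the nine lines $L_{i,k}$ if and only if $\cC$ is aligned.
\end{prop}

\begin{proof}
Choose the cube roots so that $\lambda_1=\lambda_2$ on $\{x_1=x_2=0\}$ and $\lambda_2=\lambda_3$ on $\{x_2=x_3=0\}$. Then $\lambda_3=\varepsilon\lambda_1$ on $\{x_1=x_3=0\}$, with $\varepsilon^3=1$. If $\varepsilon=1$, the $\lambda_i$ are the restrictions of a single linear form $\lambda$, which vanishes at the three flexes. Conversely, if a nonzero linear form $\lambda$ vanishes at the flexes, then $\lambda_i=c_i\lambda$ on $\{x_i=0\}$, and our choice forces $c_1=c_2=c_3$. Thus $\cC$ is aligned exactly when $\varepsilon=1$.

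Suppose $\varepsilon\neq1$. The classes $l_i=\sum_k\zeta^kL_{i,k}\in H_2(S;\CC)$ satisfy $\sigma l_i=\zeta^{-1}l_i$. Each line has square $-1$ and meets the other two lines over the same $L_i$. Lines over different $L_i$ can only meet over a vertex. Hence the Gram matrix of $l_1,l_2,l_3$ for the Hermitian intersection form is
\[
3\begin{pmatrix}-2&1&\varepsilon\\1&-2&1\\\bar\varepsilon&1&-2\end{pmatrix}.
\]
Its determinant is $27(\varepsilon+\bar\varepsilon-2)\neq0$. So the $l_i$, their conjugates, and $h$ form a basis of the $7$-dimensional space $H_2(S;\CC)$. No nonzero class is orthogonal to all nine lines.

Suppose $\varepsilon=1$. Then $x_1x_2x_3$ divides $H-\lambda^3$. After rescaling the coordinates, $S$ is one of the surfaces
\[
S_t:\quad w^3=(x_1+x_2+x_3)^3-t\,x_1x_2x_3,
\]
which are smooth exactly for $t\neq0,27$. They all contain the same nine lines. The surface $S_{27}$ has an $A_2$-singularity at $[x_1:x_2:x_3:w]=[1:1:1:0]$, away from these lines. For $t$ near $27$, a vanishing sphere in $S_t$ has square $-2$ and is disjoint from the nine lines. Parallel transport in $\CC\setminus\{0,27\}$ gives the required root for every $t$.
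\end{proof}

Now let $\Phi:X\dashrightarrow\PP^2$ be a monomial birational map. Until the end of \S\ref{sec:groups} we assume that $\Phi^{-1}$ contracts the three tangents, that is,
\begin{equation}\label{eq:contracted}
v_1,v_2,v_3\notin R(X).
\end{equation}
Let $e_1,\dots,e_s\in H_2(Z)$ be the total transforms of the exceptional curves of the successive blow-ups in $Z\to\PP^2$. Let $\nu$ be the number of $e_j$ which are orthogonal to all components of $D$. This number does not depend on the cubic.

\begin{prop}\label{prop:count}
The lattice $\Lambda(U^\circ,\chi_0)$ has rank at least $6$. It has exactly $6\nu$ roots if $\cC$ is not aligned, and more than $6\nu$ roots if $\cC$ is aligned.
\end{prop}

\begin{proof}
The lattice $\mathcal E$ has an orthogonal basis of classes $e_{j,k}$, $1\le j\le s$, $k\in\ZZ/3$, with $e_{j,k}^2=-1$ and $\sigma e_{j,k}=e_{j,k+1}$. The curve $B$ consists of the ramification curve and of three lifts of each component of $D$. By \eqref{eq:contracted}, these lifts include the strict transforms of the nine lines.

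The classes of trace zero in $H_2(Y)$ form a lattice of rank $6+2s$, orthogonal to $h$. Each of the $3+s-\#R(X)$ components of $D$ imposes at most two conditions on it. By Lemma~\ref{lem:lattice}, the rank of $\Lambda(U^\circ,\chi_0)$ is at least $2\,\#R(X)\geq6$.

Let $\gamma=\gamma_S+\gamma_{\mathcal E}$ be a root of $\Lambda(U^\circ,\chi_0)$. Then $\gamma_S\in E_6$, so $\gamma_S^2\le-2$ unless $\gamma_S=0$. Hence one of the two summands vanishes. The roots with $\gamma_{\mathcal E}=0$ are precisely the roots of $H_2(S)$ orthogonal to the nine lines. By Proposition~\ref{prop:nine}, it remains to show that exactly $6\nu$ roots have $\gamma_S=0$.

The roots of trace zero in $\mathcal E$ are the classes $e_{j,k}-e_{j,k'}$ with $k\neq k'$, six for each $j$. Fix $j$. Let $\Omega\subset Z$ be the preimage of a small ball around the vertex over which $e_j$ lies. Its preimage in $Y$ consists of three disjoint copies $\Omega_k$, with $e_{j,k}$ supported in $\Omega_k$. For a component $D_u$ of $D$, the set $D_u\cap\Omega$ is empty or connected. We can therefore number the three lifts $D_{u,l}$ so that $D_{u,l}$ misses $\Omega_k$ for $k\neq l$. Then
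\[
e_{j,k}\cdot D_{u,l}=\delta_{kl}\,(e_j\cdot D_u).
\]
Thus $e_{j,k}-e_{j,k'}$ is orthogonal to all components of $B$ exactly when $e_j$ is orthogonal to all components of $D$.
\end{proof}

\subsection{Fundamental groups and triple covers}\label{sec:groups}
If $X$ is a weighted projective plane, then $U^\circ$ has only one cyclic triple cover by Lemma~\ref{lem:homotopy}, and Proposition~\ref{prop:count} already distinguishes the two complements. For a general toric surface we must also recognize $\chi_0$ among the characters of order three.

We use the computations of \cite{AC,ACO}, in the form given in \cite[Propositions~2.1 and~2.4, Lemma~2.6]{ACM}. Let $c$ and $\ell_i$ be suitable meridians of $\cC$ and $L_i$. If $\cC$ is not aligned, then $\pi_1(\TT\setminus\cC)$ is abelian. If $\cC$ is aligned, then
\[
\pi_1(\TT\setminus\cC)=\langle c,\ell_1,\ell_2,\ell_3\mid
[\ell_i,\ell_j]=[c,\ell_i^{-1}\ell_j]=c\ell_1c\ell_2c\ell_3=1\rangle.
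\]
In both cases the elements $\ell_i^{-1}\ell_j$ are central. If $u=av_i+bv_j$ is primitive, with $a,b\geq0$, then $\ell_i^a\ell_j^b$ is a meridian of $D_u$. Put
\[
|u|:=a+b,\qquad g:=\gcd\{|u|: u\in R(X)\}.
\]

\begin{lem}\label{lem:groups}
The group $\pi_1(U^\circ)$ is non-abelian if and only if $\cC$ is aligned and $g>1$.
\end{lem}

\begin{proof}
Only the aligned case needs an argument. The quotient of $\pi_1(U^\circ)$ by the central elements $\ell_i^{-1}\ell_j$ is $\langle c,\ell\mid(c\ell)^3=\ell^g=1\rangle\cong\ZZ/3*\ZZ/g$. This is non-abelian for $g>1$. For $g=1$ it is cyclic, and a central extension of a cyclic group is abelian.
\end{proof}

\begin{lem}\label{lem:recognize}
Suppose $g=1$. If $\chi:H_1(U^\circ)\to\mu_3$ is surjective and $\chi\neq\chi_0^{\pm1}$, then $\rk\Lambda(U^\circ,\chi)\leq4$.
\end{lem}

\begin{proof}
Since $\chi(\ell_1\ell_2\ell_3)=\chi(c)^{-3}=1$, the three values $\chi(\ell_i)$ are all equal or all distinct. A common value would have order dividing $|u|$ for every $u\in R(X)$. It would then be $1$, giving $\chi=\chi_0^{\pm1}$. So the values are distinct, and we may assume $\chi(\ell_1)=1$.

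The space $\Lambda(U^\circ,\chi)\otimes\CC$ is the sum of two conjugate eigenspaces of $\sigma$. The dimension of each is the rank of the Hermitian intersection form on the twisted homology group $H_2(U^\circ;\CC_\chi)$. We show that this rank is at most $2$.

Up to finitely many points, $U^\circ$ is the union of $\TT\setminus\cC$ and of the one-dimensional orbits $O_u\subset D_u$, $u\in R(X)$, which miss $\cC_X$ by \eqref{eq:contracted}. The image of $H_1(O_u)$ in $H_1(U^\circ)$ is generated by the meridians $\ell_i,\ell_j$ at the vertex of $\PP^2$ under $O_u$. Hence $\chi$ is non-trivial on it, and $H_0(O_u;\CC_\chi)=0$. By the Thom isomorphism, the map $H_2(\TT\setminus\cC;\CC_\chi)\to H_2(U^\circ;\CC_\chi)$ is onto. So the forms on these two spaces have the same rank.

On the other hand, $\chi$ extends from $\TT\setminus\cC$ to $M:=\PP^2\setminus(\cC\cup L_2\cup L_3)$, so the form on $H_2(\TT\setminus\cC;\CC_\chi)$ factors through $H_2(M;\CC_\chi)$. The central element $\ell_1^{-1}\ell_2$ of $\pi_1(M)$ acts non-trivially on $\CC_\chi$, whence $H_0(M;\CC_\chi)=H_1(M;\CC_\chi)=0$. As $M$ is an affine surface of Euler characteristic $2$, we get $\dim H_2(M;\CC_\chi)=2$.
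\end{proof}

\subsection{The criterion}
Let $\cC_1=\{H_1=0\}$ be an aligned cubic and $\cC_2=\{H_2=0\}$ a non-aligned one, both with inflectional tangents $L_1,L_2,L_3$.

\begin{thm}\label{thm:main}
Let $X$ be a complete toric surface and $\Phi:X\dashrightarrow\PP^2$ a monomial birational map. The strict transforms $\cC_{1,X}$ and $\cC_{2,X}$ are irreducible curves with the same combinatorics, and the following conditions are equivalent:
\begin{enumerate}
\item $\Phi^{-1}$ contracts each of the lines $L_1,L_2,L_3$;
\item $X\setminus\cC_{1,X}$ and $X\setminus\cC_{2,X}$ are not homeomorphic;
\item $(\cC_{1,X},\cC_{2,X})$ is a Zariski pair.
\end{enumerate}
\end{thm}

\begin{proof}
The combinatorics agree by Remark~\ref{rem:comb}, so (2) implies (3).

Assume (1), and suppose that the complements $U_1,U_2$ are homeomorphic. Then there is a homeomorphism $U_1^\circ\to U_2^\circ$, and $g=1$ by Lemma~\ref{lem:groups}. The character $\chi_0$ of $U_2^\circ$ pulls back to a character of $U_1^\circ$ whose lattice has rank at least $6$, by Proposition~\ref{prop:count}. By Lemma~\ref{lem:recognize}, this character is $\chi_0^{\pm1}$. Hence the negative definite lattices $\Lambda(U_1^\circ,\chi_0)$ and $\Lambda(U_2^\circ,\chi_0)$ are isometric. This contradicts the count of roots in Proposition~\ref{prop:count}. So (1) implies (2).

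Finally, suppose that (1) fails, say $v_3\in R(X)$. Consider the smooth cubics
\[
\lambda^3+x_1x_2\lambda'=0,\qquad \lambda,\lambda'\text{ linear forms},
\]
which miss the three vertices. They are parametrized by a Zariski open subset of $\CC^6$, which is connected. Both $\cC_1$ and $\cC_2$ occur in this family, since the forms $\lambda_1,\lambda_2$ in the proof of Proposition~\ref{prop:nine} always extend to a common linear form $\lambda$. Join them by a smooth path $\cC_t$, $1\le t\le2$, and view these cubics in $Z$.

The strict transform of $L_3$ is not a component of $D$. So $\cC_t$ can meet $D$ only at its flexes on $L_1$ and $L_2$. At the first one $\lambda'\neq0$, by smoothness. Thus $a=\lambda/x_2$ and $b=x_1\lambda'/x_2^2$ are local coordinates depending smoothly on $t$, in which $L_1=\{b=0\}$ and $\cC_t=\{a^3+b=0\}$. The same holds at the second flex. Hence the family $(Z,D,\cC_t)$ is trivial near every point. A partition of unity gives a lift of $\partial/\partial t$ to $Z\times[1,2]$ which is tangent to the family of cubics and to each component of $D\times[1,2]$. Its flow gives a diffeomorphism of $Z$ preserving $D$ and taking $\cC_1$ to $\cC_2$. This descends to a homeomorphism $(X,\cC_{1,X})\to(X,\cC_{2,X})$, so (3) fails.
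\end{proof}

\begin{cor}\label{cor:main}
Let $\omega=(\alpha_1,\alpha_2,\alpha_3)$ be any pairwise coprime weights, and let $\beta_1,\beta_2$ be any positive integers with $\alpha_1\beta_1+\alpha_2\beta_2=\alpha_1\alpha_2+\alpha_3$. The curves
\[
H_i(y^{\alpha_1}z,\ x^{\alpha_2}z,\ x^{\beta_1}y^{\beta_2})=0,\qquad i=1,2,
\]
form a Zariski pair of irreducible curves of degree $3(\alpha_1\alpha_2+\alpha_3)$ in $\PP^2_\omega$, and their complements are not homeomorphic. If $\alpha_1\alpha_2\alpha_3\beta_1\beta_2$ is even, the complements are homotopy equivalent.
\end{cor}

\begin{proof}
The cubics miss the vertices, so these equations have no monomial factor and define the strict transforms. Here
\[
R(\PP^2_\omega)=\{\alpha_2v_2+\beta_1v_3,\ \alpha_1v_1+\beta_2v_3,\ v_1+v_2\},
\]
so \eqref{eq:contracted} holds and Theorem~\ref{thm:main} applies.

We have $g=\gcd(\alpha_2+\beta_1,\alpha_1+\beta_2,2)$. If $g=2$, the relation between the parameters gives $\alpha_3\equiv\alpha_1\alpha_2\pmod2$. By coprimality all $\alpha_j$ are then odd, and so are $\beta_1$ and $\beta_2$. Thus $g=1$ when the product is even, and we conclude by Lemmas~\ref{lem:groups} and~\ref{lem:homotopy}.
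\end{proof}

\begin{ex}
The plane Cremona transformation $[x:y:z]\mapsto[z^3:x^2y:xyz]$ has $R(X)=\{2v_2+v_3,\ v_2+v_3,\ 3v_1+v_3\}$ and $g=\gcd(3,2,4)=1$. So the curves $H_i(z^3,x^2y,xyz)=0$ form a Zariski pair of irreducible curves of degree $9$ in $\PP^2$. Their complements have fundamental group $\ZZ/9$ and are homotopy equivalent, but they are not homeomorphic.
\end{ex}

\section{Zariski tuples of rational curves on weighted projective planes}\label{sec:rational}

In this section a conic bundle takes the place of the cubic surface, and we count vectors of square $-4$.

\subsection{The curves}
Fix $k\geq1$ and put $n=4k+1$. For each integer $0\leq i\leq k/2$, choose coprime polynomials $P,Q\in\CC[x]$ of degree $n$, not vanishing at $0$, with the following numbers of roots:
\[
\begin{array}{c|ccc}
&\text{simple}&\text{double}&\text{quadruple}\\\hline
P&1&2i&k-i\\
Q&1&2(k-i)&i
\end{array}
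\]
After multiplying $Q$ by a general constant, $P-Q$ has $n$ distinct nonzero roots. Let $\cC_i\subset\TT$ be defined by
\[
f=y^2-2(P+Q)y+(P-Q)^2=(y-P-Q)^2-4PQ.
\]
Since $PQ$ has even degree and exactly two roots of odd multiplicity, $\cC_i$ is irreducible and rational. Its singularities in $\TT$ are $2k$ nodes and $k$ tacnodes. Its Newton polygon has vertices $(0,0),(2n,0),(0,2)$.

Let $W$ be the Hirzebruch surface with $R(W)=\{(1,0),(0,1),(-1,-n),(0,-1)\}$. The closure of $\cC_i$ in $W$ has square $4n$, and it misses the fixed points and the negative section $\{y=\infty\}$. It is simply tangent to $\{y=0\}$ at $n$ smooth points, and it meets each of the fibers $x=0,\infty$ transversally at two points.

Let $X$ be any weighted projective plane. Choose coordinates on its lattice so that $u_1=(1,0)$, $u_2=(a_2,b_2)$, and $u_3=(-a_3,-b_3)$, with $b_2,b_3>0$. After a shear $(a,b)\mapsto(a+lb,b)$ with $l\gg0$, we have $a_2,a_3\geq3$ and $na_3>b_3$. This fixes a monomial map $X\dashrightarrow W$, independent of $i$, for which
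\begin{equation}\label{eq:rays}
u_2=a_2(1,0)+b_2(0,1),\qquad u_3=a_3(-1,-n)+(na_3-b_3)(0,1).
\end{equation}
Thus $u_2$ and $u_3$ lie in the interiors of two different cones of $W$. By Remark~\ref{rem:comb}, the curves $\cC_{i,X}$ have the same combinatorics. Put $U_i=X\setminus\cC_{i,X}$.

\subsection{Fundamental groups}

\begin{prop}\label{prop:abelian}
The group $\pi_1(U_i^\circ)$ is abelian.
\end{prop}

\begin{proof}
Since $(1,0)\in R(X)$, the surface $U_i^\circ$ contains $\CC^2\setminus\{yf=0\}$ as a Zariski open subset. It suffices to treat the latter.

We use the Zariski--van Kampen theorem in the following form. Consider a polynomial which is monic in $y$, with polynomial coefficients on an affine space $A$, and let $A^*\neq\emptyset$ be the set over which its roots are distinct. The fundamental group of its complement in $A\times\CC$ is the quotient of the free group of a fiber by the relations $\beta(a)=a$, where $a$ runs over that free group and $\beta$ over the braid monodromy of $\pi_1(A^*)$.

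The polynomial $yf$ is the pull-back under $j=(P,Q):\CC\to\CC^2$ of $yF$, where $F=y^2-2(p+q)y+(p-q)^2$. The functions $(y,F,p-q)$ identify $\CC^3\setminus\{yF=0\}$ with $\CC^*\times\CC^*\times\CC$, whose fundamental group is abelian. For $yF$ we have $A^*=\{pq(p-q)\neq0\}$. So it is enough to prove that the image $G$ of $\pi_1(j^{-1}(A^*))\to\pi_1(A^*)$ is the whole group.

The functions $(q,p/q)$ identify $A^*$ with $\CC^*\times(\PP^1\setminus\{0,1,\infty\})$. The projection of $G$ to the fundamental group of the second factor has finite index. Hence $P/Q$ factors through the corresponding finite connected cover of $\PP^1$, branched at most over $0,1,\infty$. As $P/Q$ is unramified over $1$, this cover is $z\mapsto z^e$. As $P/Q$ has a simple zero, $e=1$. So $G$ and the central factor $\pi_1(\CC^*)$ generate $\pi_1(A^*)$, and $G$ contains the commutator subgroup. Finally, each of $P$, $Q$, and $P-Q$ has a simple root. Therefore $G$ contains meridians of the three lines removed from $\CC^2$, and it surjects onto $H_1(A^*)$.
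\end{proof}

\subsection{Short vectors in the double cover}
We apply \S\ref{sec:lattice} with $m=2$, taking for $S$ the minimal resolution of the double cover $w^2=f$ of $W$.

\begin{prop}\label{prop:four}
The lattice $\Lambda(U_i^\circ,\chi_0)$ has exactly $4i^2+4(k-i)^2-2k$ vectors of square $-4$.
\end{prop}

\begin{proof}
Put $\xi=y-P-Q-w$ and $\eta=y-P-Q+w$. The double cover is the conic bundle $\xi\eta=4PQ$, so $S$ is rational. Let $F$ be the class of a fiber. Over a root $\rho$ of $PQ$ of multiplicity $m_\rho$, the fiber of $S$ is a chain
\[
F_\rho^+,\ \Theta_{\rho,1},\ \dots,\ \Theta_{\rho,m_\rho-1},\ F_\rho^-.
\]
Here $F_\rho^+=\{\xi=0\}$ and $F_\rho^-=\{\eta=0\}$ are $(-1)$-curves, and the $\Theta_{\rho,j}$ are the $(-2)$-curves of the resolution. All other fibers are smooth.

The negative section of $W$ lifts to two sections $E^\pm$, where $E^\pm$ meets every $F_\rho^\pm$. The section $\{y=0\}$ lifts to
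\[
M^+:(\xi,\eta)=(-2P,-2Q),\qquad M^-:(\xi,\eta)=(-2Q,-2P).
\]
Thus $M^+$ meets $F_\rho^+$ at the roots of $P$ and $F_\rho^-$ at the roots of $Q$, and $M^-$ does the opposite. All the curves $E^\pm$, $M^\pm$, $\Theta_{\rho,j}$ give components of $B$. Let $K\subset H_2(S)$ be the orthogonal complement of these curves and of $F$.

\emph{Step 1: the vectors of square $-4$ in $K$.}
For $1\leq j\leq m_\rho$ put
\[
e_{\rho,j}=F_\rho^++\Theta_{\rho,1}+\dots+\Theta_{\rho,j-1}.
\]
These are the exceptional classes of a contraction of $S$ onto a ruled surface. They are pairwise orthogonal, have square $-1$, and form a basis of $H_2(S)$ together with $F$ and $E^-$. A class orthogonal to $F$, $E^-$, and all $\Theta_{\rho,j}$ therefore has the form $\sum_\rho c_\rho\sum_je_{\rho,j}$, with square $-\sum m_\rho c_\rho^2$. Intersecting with $M^\pm$ and $E^+$, we see that it lies in $K$ exactly when
\[
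\sum_{P(\rho)=0}m_\rho c_\rho=\sum_{Q(\rho)=0}m_\rho c_\rho=0.
\]
So $K$ is an orthogonal sum $K_P\oplus K_Q$. A nonzero vector of $K_P$ has at least two nonzero coordinates, and its coordinate at the simple root is even. A nonzero coordinate contributes at least $2$ to $\sum m_\rho c_\rho^2$ at a double root, and at least $4$ at any other root. Hence $\sum m_\rho c_\rho^2\geq4$. Equality holds exactly when the only nonzero coordinates are $1$ and $-1$, at two double roots. The same holds for $K_Q$. The number of vectors of square $-4$ in $K$ is thus
\[
2i(2i-1)+2(k-i)(2(k-i)-1)=4i^2+4(k-i)^2-2k.
\]

\emph{Step 2: $K\subset\Lambda(U_i^\circ,\chi_0)$.}
The lattice $K$ is definite and $\sigma$-stable. The invariant classes of $H_2(S;\QQ)$ lie in the span of $F$, $E^++E^-$, and the $\Theta_{\rho,j}$, so they are orthogonal to $K$. It follows that $\gamma+\sigma\gamma=0$ for $\gamma\in K$, and that $K$ is orthogonal to the ramification curve. The remaining components of $B$ are the fiber over $\infty$ and exceptional curves of $Y\to S$, and these are also orthogonal to $K$. Now apply Lemma~\ref{lem:lattice}.

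\emph{Step 3: every $\gamma\in\Lambda(U_i^\circ,\chi_0)$ of square $-4$ lies in $K$.}
Both summands of $\gamma$ in \eqref{eq:split} are anti-invariant. In particular, $\gamma_S$ is orthogonal to the pull-back of an ample class of $W$, so $\gamma_S^2\leq0$. Write $\gamma_{\mathcal E}=\sum_p(\delta_p-\sigma\delta_p)$, where $p$ runs over the fixed points of $W$ and $\delta_p$ is supported over one preimage of $p$. Then $\gamma_{\mathcal E}^2=2\sum_p\delta_p^2$.

We may regard $\delta_p$ as an integral divisor on $Z$ supported over $p$. It is orthogonal to all exceptional curves over $p$ other than $D_{u_2}$ and $D_{u_3}$. If neither of these lies over $p$, then $\delta_p=0$ by definiteness. Otherwise, by \eqref{eq:rays}, exactly one of them does, and it is the exceptional curve $E$ of a weighted blow-up of $p$ with coprime weights $(a,b)$ satisfying $ab\geq3$. Then $\delta_p$ is the pull-back of $qE$ for some integer $q$. Its intersection numbers with the strict transforms of the two axes through $p$ are $q/a$ and $q/b$. These are integers, so $ab$ divides $q$. If $q\neq0$, we obtain
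\[
\delta_p^2=-\frac{q^2}{ab}\leq-ab\leq-3.
\]
Thus $\gamma_{\mathcal E}\neq0$ would give $\gamma^2\leq-6$. Hence $\gamma=\gamma_S$, and orthogonality to $B$ shows that $\gamma\in K$.
\end{proof}

\begin{thm}\label{thm:rational}
For every weighted projective plane $X$ and every $r\geq2$, there is a Zariski $r$-tuple of irreducible rational curves in $X$ whose complements have finite cyclic fundamental group and are homotopy equivalent, but are pairwise non-homeomorphic.
\end{thm}

\begin{proof}
Take $k=2r-2$ and the curves $\cC_{i,X}$, $0\leq i\leq r-1$. The assertions on fundamental groups and homotopy types follow from Proposition~\ref{prop:abelian} and Lemma~\ref{lem:homotopy}. Each $U_i^\circ$ has a unique connected double cover, so the number in Proposition~\ref{prop:four} is a topological invariant of $U_i$. This number is strictly decreasing in $i$ for $0\leq i\leq k/2$.
\end{proof}

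\section{Zariski tuples and Alexander polynomials}\label{sec:alexander}

In this section $X$ is a weighted projective plane and $W=\PP^2$. For an irreducible curve $\cC$, let $G=\pi_1(U^\circ)$. Its derived subgroup $G'$ has finite index by Lemma~\ref{lem:homotopy}. The \emph{Alexander polynomial} of $\cC_X$ is the characteristic polynomial of a meridian of $\cC$ acting by conjugation on $(G'/G'')\otimes\CC$. Its degree is a topological invariant of $U$. For $X=\PP^2$ it is the usual Alexander polynomial~\cite{Lib82}.

\subsection{Transversal triangles}

\begin{lem}\label{lem:transfer}
Let $\cC\subset\PP^2$ be an irreducible curve of degree $d$ which meets the coordinate triangle at $3d$ distinct points. For every monomial birational map $X\dashrightarrow\PP^2$, the curves $\cC_X$ and $\cC$ have the same Alexander polynomial.
\end{lem}

\begin{proof}
By~\cite{OS}, if two affine plane curves of degrees $d_1,d_2$ meet at $d_1d_2$ distinct points, the fundamental group of the complement of their union is the product of the groups of their complements. Taking each $L_i$ in turn as the line at infinity, we see that the meridians $\ell_1,\ell_2,\ell_3$ are central in $G_0=\pi_1(\TT\setminus\cC)$.

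The meridians of the $D_{u_j}$ are products of the $\ell_i$. So the kernel of $G_0\to G$ is generated by three central elements. Their classes in $H_1(\TT\setminus\cC)\cong\ZZ^3$ are independent, since $H_1(U^\circ)$ is finite. The kernel therefore meets $G_0'$ trivially. Hence $G_0'\to G'$ is an isomorphism compatible with conjugation by a meridian of $\cC$. The same holds for the identity map of $\PP^2$, which proves the lemma.
\end{proof}

\subsection{Curves of different torus types}
Fix an odd integer $n$ and a factorization $n=me$ with $m\geq3$. Take general ternary forms $f_1,f_2,f_3$ of degrees $m$, $2e$, $n-2e$, and a general constant $c$. Put
\[
F=f_1^e+f_2f_3,\qquad \cC_m=\{F^2+cf_2^m=0\}\subset\PP^2.
\]

\begin{prop}\label{prop:torus}
The curve $\cC_m$ is irreducible of degree $2n$, and its singular locus consists of $2n$ points of type $A_{n-1}$. Its Alexander polynomial is $(t^m+1)/(t+1)$.
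\end{prop}

\begin{proof}
The curves $\{f_j=0\}$ are smooth, pairwise transversal, and have no common point. So $dF\neq0$ on $\{f_1=f_2f_3=0\}$, and $\Gamma=\{F=0\}$ is smooth by Bertini's theorem. By the same theorem, $\cC_m$ is smooth outside the set $\Xi=\{f_1=f_2=0\}$, which has $2n$ points.

At a point of $\Xi$, the dehomogenized forms $f_1,F$ are local coordinates, and $f_2=(F-f_1^e)/f_3$. Give $f_1$ and $F$ the weights $2$ and $n$. Since $n>2e$, the principal part of the equation of $\cC_m$ is $F^2+c'f_1^n$ with $c'\neq0$. The singularity is thus $A_{n-1}$. It has one branch because $n$ is odd, so $\cC_m$ is irreducible.

We use the following formula \cite{Lib82,LV,Art}. For an irreducible plane curve $\cC$ of degree $d$, the roots of the Alexander polynomial are among the numbers $\exp(2\pi\sqrt{-1}\,l/d)$, $0<l<d$. Their multiplicities are $s_l+s_{d-l}$, where $s_l=h^1(\PP^2,\mathcal J_l(l-3))$ and $\mathcal J_l$ is the multiplier ideal of $\frac ld\cC$.

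In our case $d=2n$. At each point of $\Xi$, the ideal $\mathcal J_l$ is generated by the monomials $f_1^aF^b$ with $2(a+1)+n(b+1)>l$. For $l\leq n$ it is trivial, and $s_l=0$. For $n<l<2n$ it equals $(F,f_1^j)$, where $j=\lfloor(l-n)/2\rfloor$. Writing $L$ for the class of a line section of $\Gamma$, we obtain an exact sequence
\[
0\to\mathcal O_{\PP^2}(l-n-3)\to\mathcal J_l(l-3)\to\mathcal O_\Gamma((l-3)L-j\Xi)\to0.
\]
The first sheaf has no $H^1$ or $H^2$, and $K_\Gamma=(n-3)L$. By Serre duality,
\[
s_l=h^0(\Gamma,\,j\Xi-(l-n)L).
\]
This divisor has negative degree unless $l=n+2j$. In that case its class is $j\tau$, where $\tau=\Xi-2L$ has degree zero. So $s_l=1$ if $l=n+2j$ and $j\tau=0$, and $s_l=0$ otherwise.

We claim that $\tau$ has order $e$. The form $f_2$ cuts out $e\Xi$ on $\Gamma$, so $e\tau=0$. Suppose that $j\tau=0$ with $0<j<e$. Then $j\Xi$ is cut out on $\Gamma$ by a form of degree $2j$. This form vanishes on the reduced complete intersection $\Xi$, so it lies in the ideal $(f_1,f_2)$. Its degree is less than $\deg f_2$, so it is a multiple of $f_1$. It then vanishes on the non-empty set $\{f_1=f_3=0\}\subset\Gamma\setminus\Xi$, a contradiction.

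The roots of the Alexander polynomial are therefore simple, and they are the numbers $-\exp(\pm2\pi\sqrt{-1}\,j/n)$ with $0<j<n/2$ and $e\mid j$. These are the roots of $(t^m+1)/(t+1)$.
\end{proof}

\begin{thm}\label{thm:alexander}
For every weighted projective plane $X$ and every $r\geq2$, there is a Zariski $r$-tuple of irreducible curves in $X$ whose Alexander polynomials have pairwise different degrees.
\end{thm}

\begin{proof}
Take $n=3^r$ and $m=3,3^2,\dots,3^r$. Choose a coordinate triangle in general position with respect to all the curves $\cC_m$, and any monomial birational map $X\dashrightarrow\PP^2$. By Proposition~\ref{prop:torus} and Remark~\ref{rem:comb}, the strict transforms have the same combinatorics. By Lemma~\ref{lem:transfer}, their Alexander polynomials are $(t^m+1)/(t+1)$, of degrees $m-1$.
\end{proof}

\end{document}
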